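\documentclass[conference,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\renewcommand{\thetheorem}{\arabic{section}.\arabic{theorem}}
\renewcommand{\theproposition}{\arabic{section}.\arabic{proposition}}
\renewcommand{\thedefinition}{\arabic{section}.\arabic{definition}}

\newcommand{\RF}{\mathsf{F}}
\newcommand{\RK}{\mathsf{K}}
\newcommand{\RM}{\mathsf{M}}
\newcommand{\RU}{\mathsf{U}}
\newcommand{\RW}{\mathsf{W}}
\newcommand{\RX}{\mathsf{X}}
\newcommand{\RY}{\mathsf{Y}}
\newcommand{\RZ}{\mathsf{Z}}
\newcommand{\tRZ}{\tilde{\mathsf{Z}}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\rK}{r_{\mathrm{K}}}
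\newcommand{\CS}{C_{\mathrm{S}}}
\newcommand{\RS}{R_{\mathrm{S}}}

\title{Discussion Rate Bounds for Secret Key Agreement\\ via a Single Chain Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For secret key agreement among $m$ users of a pairwise independent network, Chan, Mukherjee, Kashyap and Zhou showed that the largest key rate at total discussion rate $R$ is $\min\{R/(m-2),\CS\}$, where $\CS$ is the secrecy capacity. A short proof is given here. The converse applies the chain rule to one list, made of the messages, the key and the edge variables, and counts the users who can compute each entry. The same count proves both of their lower bounds on the discussion rate, for general and for hypergraphical sources, with interaction, private randomization and vanishing error allowed.
\end{abstract}

\section{Introduction}

We study how much public discussion is needed to generate a secret key in the multiterminal source model of Csisz\'ar and Narayan~\cite{CN04}. For the pairwise independent network (PIN), the tree-packing protocol of \cite{NYBNR10,NN10} attains the secrecy capacity and spends $m-2$ public bits per key bit, where $m$ is the number of users. Chan, Mukherjee, Kashyap and Zhou~\cite{CMKZ17} proved that no protocol spends less. They deduced this from a lower bound for hypergraphical sources. They also gave a second bound, valid for all sources, which determines the rate region of a PIN on a tree.

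In \cite{CMKZ17}, the hypergraphical bound combines an inequality for interactive communication (cf.\ \cite[Lemma~B.1]{CN08}) with two applications of Edmonds' greedy algorithm, a technique called lamination and developed further in \cite{CMKZ19}. The general bound has a separate proof, which telescopes a conditional multivariate information over the rounds. Chan~\cite{Chan19} later derived both bounds from a stronger converse involving an auxiliary random variable and fractional covers, and characterized the total-rate trade-off for all hypergraphical sources. Earlier, Mukherjee and Kashyap~\cite[Lemma~6]{MK15} had proved a Shearer-type inequality for uniform hypergraphs. An inequality of that kind can replace lamination, but it must then be proved alongside the inequality for interactive communication.

We show that none of these intermediate results is needed. Both bounds follow from one observation: if random variables are revealed one at a time, a user's entropy is at least the total conditional entropy of those that the user can compute in advance. Revealing the messages, then the key, then the users' observations is the device in the converse of \cite[Lemma~2]{CN04}. Our step is to reveal the \emph{edge variables} at the end of that list, so that each has few observers, and to sum over the users. Expanding over the edges in one fixed order is familiar from \cite[Appendix]{MK15} and from the chain-rule proof of Shearer's lemma~\cite{Rad03}.

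The theorems in Section~\ref{sec:results} are those of \cite{CMKZ17}, with the same numbering, and our contribution is the proof of the two lower bounds. The achieving scheme is that of \cite{NYBNR10,NN10}, and we include its analysis for completeness. Beyond textbook information theory, we use only the Tutte--Nash-Williams theorem, and only for achievability.

\section{Motivation}
\label{sec:motivation}

Let $\RX_a,\RX_b,\RX_c$ be independent uniform bits, and let three users observe
\[
\RZ_1=(\RX_a,\RX_c),\quad \RZ_2=(\RX_a,\RX_b),\quad \RZ_3=(\RX_b,\RX_c).
\]
Suppose user~2 announces $\RF=\RX_a\oplus\RX_b$ and the key is $\RK=\RX_a$. Reveal the following variables from left to right. Under each, record its entropy given the earlier ones, and the users who are bound to know it by the time it is revealed.
\begin{center}
\begin{tabular}{l|ccccc}
entry & $\RF$ & $\RK$ & $\RX_a$ & $\RX_b$ & $\RX_c$\\\hline
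new entropy & 1 & 1 & 0 & 0 & 1\\
known to & 2 & 1,2,3 & 1,2 & 2,3 & 1,3
\end{tabular}
\end{center}
Each user holds two bits, and knows exactly two bits of new entropy in advance. By the chain rule, no user can ever know more in advance than the user holds.

Now take any protocol on any PIN with $m$ users and edge variables $\RX$, assuming for the moment no errors and no private randomness. Each message is known in advance to its sender, the key to all $m$ users, and each edge variable to its two ends. Summing over the users,
\[
2H(\RX)=\sum_i H(\RZ_i)\ge H(\RF)+mH(\RK|\RF)+2H(\RX|\RF,\RK).
\]
Substituting $H(\RX|\RF,\RK)=H(\RX)-H(\RF)-H(\RK|\RF)$ gives
\[
H(\RF)\ge (m-2)H(\RK|\RF),
\]
which is the desired converse. In the full proof, errors add a Fano term, and private randomness is treated as an edge with one end.

\section{Problem formulation}
\label{sec:problem}

The model is that of \cite{CN04,CMKZ17}. The users form a set $V=\{1,\dots,m\}$ with $m\ge2$, and the source $\RZ_V=(\RZ_i\mid i\in V)$ is finite-valued. Random variables are in sans serif, and $K$ and $F_i$ denote the alphabets of $\RK$ and $\RF_i$. Logarithms are binary, $I(\cdot\wedge\cdot)$ is mutual information, and $r(B):=\sum_{i\in B}r_i$ for any vector $r$. A protocol of block length $n$ has three phases.

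\noindent\underline{Private observation and randomization:} User $i$ holds $\tRZ_i:=(\RU_i,\RZ_i^n)$. Here $\RZ_V^n$ consists of $n$ i.i.d.\ copies of $\RZ_V$, and $\RU_1,\dots,\RU_m,\RZ_V^n$ are mutually independent.

\noindent\underline{Public discussion:} Finite-valued messages $\RM_1,\dots,\RM_\ell$ are broadcast in turn, where $\ell$ is arbitrary and may depend on $n$. Message $\RM_t$ has a designated sender $i_t$ and is a function of $(\tRZ_{i_t},\RM^{t-1})$. We write $\RF_i:=(\RM_t\mid i_t=i)$ and $\RF:=\RM^\ell$.

\noindent\underline{Key generation:} For some functions $\theta_i$, the finite-valued key $\RK$ satisfies, as $n\to\infty$,
\begin{gather}
P_n:=\Pr\{\RK\ne\theta_i(\tRZ_i,\RF)\text{ for some }i\in V\}\to0,\label{eq:recover}\\
\log|K|-H(\RK|\RF)=o(n).\label{eq:secrecy}
\end{gather}

For each $n$, the variable $\RU_i$ serves only to select one of finitely many deterministic strategies for user $i$. Replacing it by that selection, we may assume that it is finite-valued.

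\begin{definition}
The region $\mathscr{R}$ consists of the non-negative tuples $(\rK,r_V)$ for which some sequence of protocols satisfies \eqref{eq:recover}, \eqref{eq:secrecy} and, for all $i\in V$,
\[
\liminf_{n\to\infty}\tfrac1n\log|K|\ge\rK,\qquad
\limsup_{n\to\infty}\tfrac1n\log|F_i|\le r_i.
\]
The \emph{rate-constrained secrecy capacity} is
\[
\CS(R):=\sup\{\rK\mid(\rK,r_V)\in\mathscr{R},\ r(V)\le R\}.
\]
The \emph{secrecy capacity} is $\CS:=\sup_R\CS(R)$, and the \emph{communication complexity} is $\RS:=\inf\{R\ge0\mid\CS(R)=\CS\}$.
\end{definition}

Let $\Pi'(B)$ be the set of partitions of $B\subseteq V$ into two or more non-empty blocks. For $\mcP\in\Pi'(B)$, put
\[
I_\mcP(\RZ_B):=\frac{1}{|\mcP|-1}\Big[\sum_{C\in\mcP}H(\RZ_C)-H(\RZ_B)\Big].
\]

\begin{definition}
The source is \emph{hypergraphical} if there are independent variables $\RX_e$, $e\in E$, with $H(\RX_e)>0$, and non-empty sets $\xi(e)\subseteq V$, such that $\RZ_i=(\RX_e\mid i\in\xi(e))$. It is a \emph{PIN} if $|\xi(e)|=2$ for every $e\in E$.
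\end{definition}

A \emph{fractional tree packing} of a PIN assigns weights $\eta_T\ge0$ to the spanning trees $T$ of its graph so that $\sum_{T\ni e}\eta_T\le H(\RX_e)$ for all $e$. Its \emph{value} is $\sum_T\eta_T$. The Tutte--Nash-Williams theorem, in fractional form, reads as follows.

\begin{proposition}[{\cite{Tutte61,NW61}; see \cite[Ch.~51]{Schrijver03}}]
\label{pro:TNW}
The maximum value of a fractional tree packing is
\[
\sigma:=\min_{\mcP\in\Pi'(V)}\frac{1}{|\mcP|-1}\sum_{e\text{ joins two blocks of }\mcP}H(\RX_e).
\]
\end{proposition}

An edge joining two blocks is counted twice in $\sum_CH(\RZ_C)$, and any other edge once. Hence $\sigma=\min_\mcP I_\mcP(\RZ_V)$.

\begin{proposition}[\cite{NYBNR10,NN10}]
\label{pro:packing}
For any fractional tree packing of a PIN, $\mathscr{R}$ contains the tuple
\[
\rK=\sum_T\eta_T,\qquad r_i=\sum_T(d_T(i)-1)\eta_T,
\]
where $d_T(i)$ is the degree of $i$ in $T$. This tuple satisfies $r(V)=(m-2)\rK$.
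\end{proposition}
\begin{proof}
See Appendix~\ref{app:packing}.
\end{proof}

\section{Main results}
\label{sec:results}

The first bound holds for every source.

\begin{theorem}
\label{thm:general}
If $(\rK,r_V)\in\mathscr{R}$, then for all $B\subseteq V$ with $|B|\ge2$ and all $\mcP\in\Pi'(B)$,
\[
r(V\setminus B)\ge(|\mcP|-1)\,[\rK-I_\mcP(\RZ_B)].
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:general}.
\end{proof}

For a PIN, the choice $B=V$ gives $\rK\le\sigma$. Together with Propositions~\ref{pro:TNW} and~\ref{pro:packing}, this recovers the formula of \cite{NYBNR10},
\begin{equation}
\CS=\sigma.\label{eq:CS}
\end{equation}
On a tree, the bound determines the whole region.

\begin{theorem}
\label{thm:tree}
Suppose the adjacent pairs of a PIN form a spanning tree $T$, and let $c_{ij}$ be the total entropy of the edges between $i$ and $j$. Then $\CS=\min_{\{i,j\}\in T}c_{ij}$, and $\mathscr{R}$ consists of the tuples with $0\le\rK\le\CS$ and $r_i\ge(d_T(i)-1)\rK$ for all $i\in V$.
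\end{theorem}
\begin{proof}
After parallel edges are merged, $T$ is the only spanning tree. So \eqref{eq:CS} gives the value of $\CS$, and Proposition~\ref{pro:packing} gives achievability. The bound on $r_i$ is trivial for a leaf. For any other $i$, apply Theorem~\ref{thm:general} with $B=V\setminus\{i\}$ and with $\mcP$ the $d_T(i)$ components of $T-i$. No edge meets two components, so $I_\mcP(\RZ_B)=0$.
\end{proof}

The second bound makes use of the independent edge variables.

\begin{theorem}
\label{thm:hyp}
For a hypergraphical source and $\mcP\in\Pi'(V)$, let $w$ be the largest number of blocks of $\mcP$ met by one set $\xi(e)$, with $w:=1$ if $E=\emptyset$. Every $(\rK,r_V)\in\mathscr{R}$ satisfies
\begin{equation}
(w-1)\,r(V)\ge(|\mcP|-w)\,\rK.\label{eq:hyp}
\end{equation}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:hyp}.
\end{proof}

Dividing by $|\mcP|-1$ gives the form $\alpha r(V)\ge(1-\alpha)\rK$ stated in \cite{CMKZ17}, where $\alpha=(w-1)/(|\mcP|-1)$. The main theorem is now immediate.

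\begin{theorem}
\label{thm:PIN}
For every PIN and every $R\ge0$,
\[
\CS(R)=\min\Big\{\frac{R}{m-2},\ \CS\Big\},
\]
where the fraction is read as $+\infty$ if $m=2$. In particular, $\RS=(m-2)\CS$.
\end{theorem}
\begin{proof}
The partition into singletons has $w\le2$, so \eqref{eq:hyp} gives $r(V)\ge(m-2)\rK$. Also $\rK\le\CS$ by definition. Conversely, by \eqref{eq:CS}, an optimal tree packing can be scaled to any value $\rK\in[0,\CS]$. Proposition~\ref{pro:packing} achieves this key rate with $r(V)=(m-2)\rK$.
\end{proof}

\section{Extensions and challenges}
\label{sec:extension}

The proof of Theorem~\ref{thm:hyp} adds up one inequality per block. Keeping these inequalities separate gives more. Let $E(A):=\{e\in E\mid\xi(e)\subseteq A\}$.

\begin{proposition}
\label{pro:LP}
For a hypergraphical source and any $(\rK,r_V)\in\mathscr{R}$, there are $x_e\in[0,H(\RX_e)]$ and $\rho_i\in[0,r_i]$ such that
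\[
\rK\le x(E)-\rho(V),\qquad x(E(A))\le\rho(A)\quad\forall A\subsetneq V.
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{app:LP}.
\end{proof}

Under a total rate constraint, this is the converse half of Chan's linear program for $\CS(R)$ \cite[Corollary~2]{Chan19} in the case without helpers. The count therefore reaches that exact result too, with no auxiliary random variable.

Lemma~\ref{lem:count} below holds for every source and every choice of the variables at the end of the list. The difficulty for other sources is to choose these variables well. We do not know a choice that is tight for all finite linear sources, for which \cite{Chan19} already points out a limitation of the known converse.

\appendices
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\renewcommand{\thelemma}{\thesection.\arabic{lemma}}

\section{The counting lemma and proof of Theorem~\ref{thm:general}}
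\label{app:general}

Fix a sequence of protocols achieving $(\rK,r_V)$. Given finite-valued random variables $\RY_1,\dots,\RY_q$, form the list
\[
(\RW_1,\dots,\RW_N):=(\RM_1,\dots,\RM_\ell,\ \RK,\ \RY_1,\dots,\RY_q).
\]
We name the conditional entropies $H(\RW_j|\RW^{j-1})$ as follows, grouping the messages by sender:
\begin{gather*}
a_i:=\sum_{t:\,i_t=i}H(\RM_t|\RM^{t-1}),\qquad \kappa:=H(\RK|\RF),\\
b_s:=H(\RY_s|\RF,\RK,\RY^{s-1}).
\end{gather*}
By the chain rule they add up to $H(\RW^N)$, so
\begin{equation}
a(V)+\kappa+\sum_sb_s\ge H(\RY_1,\dots,\RY_q).\label{eq:total}
\end{equation}
Let $\epsilon:=1+P_n\log|K|$.

\begin{lemma}
\label{lem:count}
Let $C\subseteq V$ be non-empty, and suppose $\RY_s$ is a function of $\tRZ_C$ for every $s\in J$. Then
\begin{equation}
H(\tRZ_C)\ge a(C)+\kappa-\epsilon+\sum_{s\in J}b_s.\label{eq:count}
\end{equation}
\end{lemma}
\begin{proof}
By the chain rule,
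\begin{align*}
H(\tRZ_C)&\ge I(\tRZ_C\wedge\RW^N)\\
&=\sum_j\big[H(\RW_j|\RW^{j-1})-H(\RW_j|\RW^{j-1},\tRZ_C)\big].
\end{align*}
Every bracket is non-negative. The subtracted term is $0$ when $\RW_j$ is a message sent from $C$ or is $\RY_s$ with $s\in J$. It is at most $\epsilon$ when $\RW_j=\RK$, by Fano's inequality. Keep these brackets and drop the others.
\end{proof}

To pass to rates, note that $a_i\le H(\RF_i)\le\log|F_i|$, and that $\log|K|=\kappa+o(n)$ by \eqref{eq:secrecy}. With \eqref{eq:recover}, this gives
\begin{equation}
\limsup_{n\to\infty}\frac{a_i}{n}\le r_i,\quad
\liminf_{n\to\infty}\frac{\kappa}{n}\ge\rK,\quad
\epsilon=o(n+\kappa).\label{eq:limit}
\end{equation}
Thus, in an upper bound on a positive multiple of $\kappa$, a constant multiple of $\epsilon$ changes the coefficient of $\kappa$ by $o(1)$ and the bound by $o(n)$. It has no effect after dividing by $n$ and taking the limit.

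\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $p:=|\mcP|$, and take the $\RY_s$ to be the $p$ variables $\tRZ_C$, $C\in\mcP$. Sum \eqref{eq:count} over the blocks, each with its own variable, and then use \eqref{eq:total}:
\begin{align*}
\sum_{C\in\mcP}H(\tRZ_C)&\ge a(B)+p(\kappa-\epsilon)+\sum_sb_s\\
&\ge H(\tRZ_B)-a(V\setminus B)+(p-1)\kappa-p\epsilon.
\end{align*}
Since $H(\tRZ_C)=nH(\RZ_C)+\sum_{i\in C}H(\RU_i)$ for every $C\subseteq V$, this says
\begin{equation}
(p-1)\kappa\le a(V\setminus B)+n(p-1)I_\mcP(\RZ_B)+p\epsilon.\label{eq:general:n}
\end{equation}
The theorem follows from \eqref{eq:limit}.
\end{proof}

\section{Proof of Theorem~\ref{thm:hyp}}
\label{app:hyp}

Take the $\RY_s$ to be the independent variables $\RX_e^n$, $e\in E$, and $\RU_i$, $i\in V$, in any order. Let $J_C$ index those held by some user in $C$, so that $H(\tRZ_C)=\sum_{s\in J_C}H(\RY_s)$. Put $g_s:=H(\RY_s)-b_s\ge0$. Then \eqref{eq:count} and \eqref{eq:total} become
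\begin{align}
a(C)+\kappa-\epsilon&\le\sum_{s\in J_C}g_s,\label{eq:g1}\\
\sum_sg_s&\le a(V)+\kappa.\label{eq:g2}
\end{align}
Let $p:=|\mcP|$. Each $s$ lies in $J_C$ for at most $w$ blocks $C\in\mcP$. Summing \eqref{eq:g1} over the blocks therefore gives
\[
a(V)+p(\kappa-\epsilon)\le w\sum_sg_s\le w\,[a(V)+\kappa],
\]
that is,
\[
(p-w)\kappa\le(w-1)\,a(V)+p\epsilon.
\]
If $w<p$, then \eqref{eq:hyp} follows from \eqref{eq:limit}. If $w=p$, it is trivial.\hfill$\square$

\section{Proof of Proposition~\ref{pro:packing}}
\label{app:packing}

By the source coding theorem, both ends of $e$ can encode $\RX_e^n$ into the same $N_e$ bits, with $nH(\RX_e)\le N_e\le nH(\RX_e)+o(n)$, so that $\RX_e^n$ is decodable with vanishing error probability. By Fano's inequality these bits have entropy $N_e-o(n)$. The edges are independent, so the entropy of all the bits together falls short of their number by some $\delta_n=o(n)$. Any subcollection then falls short by at most $\delta_n$.

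Take $\lfloor n\eta_T\rfloor$ copies of each tree $T$, making $L$ copies in all. Give each copy one unused bit from each of its $m-1$ edges, as the packing constraint permits. In a copy of $T$, user $i$ picks one of its $d_T(i)$ bits and announces the modulo-2 sum of that bit with each of the others. This takes $\sum_i(d_T(i)-1)=m-2$ public bits per copy. As $T$ is connected, the announcements and any one of the $m-1$ bits determine the rest. So every user learns the bit on a fixed edge of $T$, and we let $\RK$ consist of these $L$ bits.

The pair $(\RF,\RK)$ determines all $(m-1)L$ bits used, while $\RF$ has $(m-2)L$ bits. Hence
\[
H(\RK|\RF)=H(\RF,\RK)-H(\RF)\ge L-\delta_n=\log|K|-\delta_n.
\]
This is \eqref{eq:secrecy}, and the rates converge to the stated values.\hfill$\square$

\section{Proof of Proposition~\ref{pro:LP}}
\label{app:LP}

Use the list of Appendix~\ref{app:hyp}, and write $g_e$ and $g_i$ for the values of $g_s$ belonging to $\RX_e^n$ and $\RU_i$. Put $x_e:=g_e/n\in[0,H(\RX_e)]$ and $\rho_i:=(a_i-g_i)/n\le a_i/n$. Take $C=V$ in \eqref{eq:g1} for the first inequality below. For the second, combine \eqref{eq:g2} with \eqref{eq:g1} for $C=V\setminus A$, where $A\subsetneq V$:
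\[
\frac{\kappa}{n}\le x(E)-\rho(V)+\frac{\epsilon}{n},\qquad
x(E(A))\le\rho(A)+\frac{\epsilon}{n}.
\]
By \eqref{eq:limit} and \eqref{eq:general:n} with $B=V$, we have $\kappa=O(n)$ and so $\epsilon=o(n)$. The choice $A=\{i\}$ shows that $\rho_i\ge-\epsilon/n$. Thus $(x,\rho)$ is bounded in $n$, and by \eqref{eq:limit} any limit point has the required properties.\hfill$\square$

\end{document}
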